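\documentclass{amsart}
\usepackage[a4paper, left=30mm,right=30mm,top=35mm,bottom=35mm]{geometry}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ver}{Ver}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\id}{\mathrm{id}}

\begin{document}
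\title[Almost tame extensions]{On the Galois-Gauss sums and rings of integers\\ of almost tame extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Taylor's theorem on the Galois structure of rings of integers to wildly ramified extensions whose different has small $p$-adic valuation, with no restriction on the Galois group or on the number of ramification breaks. The answer involves the symplectic root numbers of associated \emph{tame} local representations, and these can differ from the Artin root numbers. For an arbitrary Galois extension of number fields, we deduce the $\ZZ[G]$-isomorphism class of the ring of integers in every sufficiently high layer of a cyclotomic tower. We also prove, in this setting, an analogue of the formula that Bley, Burns and Hahn conjectured for weakly ramified extensions.
\end{abstract}

\maketitle

\section{Introduction}

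Let $L/K$ be a finite Galois extension of number fields with group $G$. If $L/K$ is tamely ramified, then $\cO_L$ is a projective $\ZZ[G]$-module. Taylor \cite{T81} proved that its class in $\Cl(\ZZ[G])$ is the class $W_{L/K}$ defined by the Artin root numbers of the symplectic characters of $G$.

Under wild ramification $\cO_L$ is not projective, and there have been three main responses.

The first is to measure $\cO_L$ by other invariants, as in the work of Queyrut \cite{Q} and Wilson \cite{W90}. The most obvious generalisations of the tame theory are known to be false (see \cite{W80}).

The second is Chinburg's invariant $\Omega(L/K,2)$ \cite{Ch}, whose definition uses local class field theory at the wild places.

The third, begun by Erez \cite{E} and by Erez and Taylor \cite{ET}, is to study the square root $\cA_{L/K}$ of the inverse different. For $G$ of odd order this module is projective when $L/K$ is weakly ramified, that is, when all second ramification groups vanish. In that case Bley, Burns and Hahn \cite[Conj. 10.7]{BBH} conjectured an identity in relative $K$-theory between $\cA_{L/K}$ and Adams-twisted Galois-Gauss sums. They proved special cases by using work of Pickett and Vinatier \cite{PV}, and Kuang \cite{Ku} bounded the order of the discrepancy when $G$ is a $p$-group and $p$ is unramified in $K$.

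In this article we allow the higher ramification groups to be non-trivial, and we bound the valuation of the different instead. We normalise the valuation $v_p$ by $v_p(p)=1$, and for a finite group $\Gamma$ we write $d(\Gamma)$ for the product of the degrees of its irreducible characters.

\begin{definition}\label{def main}
Let $E/F$ be a Galois extension of $p$-adic fields with group $\Gamma$, wild inertia subgroup $\Gamma_1$ and different $\cD_{E/F}$.
\begin{itemize}
\item[(i)] $E/F$ is `almost tame' if it is tamely ramified or
\[ v_p(\cD_{E/F})\le \frac{1}{2\,|\Gamma_1|^2\, d(\Gamma)}.\]
\item[(ii)] A `projective hull' of $\cO_E$ is a free $\cO_F[\Gamma]$-lattice $\cP$ in $E$ with $\cO_E\subseteq\cP$ and $\cP^{\Gamma_1}=\cO_E^{\Gamma_1}$.
\item[(iii)] Write $\rho:\Gal(F^c/F)\to\Gamma$ for the projection. A `tame shadow' of $\rho$ is a continuous tamely ramified homomorphism $\rho^t:\Gal(F^c/F)\to\Gamma$ that is congruent to $\rho$ modulo $\Gamma_1$.
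\end{itemize}
\end{definition}

Projective hulls and tame shadows exist for every $E/F$ (see Lemma \ref{exist}). If $E/F$ is tame, then they are just $\cO_E$ and $\rho$. If $E/F$ is weakly ramified of odd degree and its inertia group is a $p$-group, then $\cA_{E/F}$ is a projective hull of $\cO_E$.

We call $L/K$ almost tame if all of its completions at finite places are almost tame. For each finite place $v$ of $K$ we fix a place $w$ of $L$ above $v$, and a tame shadow $\rho_v^t$ of the resulting homomorphism $\rho_v:\Gal(K_v^c/K_v)\to G_w\subseteq G$. A projective hull of $\cO_L$ is an $\cO_K[G]$-lattice in $L$ whose completion at each $v$ is induced from a projective hull of $\cO_{L_w}$. For a symplectic character $\chi$ of $G$ we modify the Artin root number $W(\chi)$ by local root numbers at the wild places, setting
\begin{equation}\label{Wt}
W^t(\chi):=W(\chi)\cdot\prod_{v}\frac{W(K_v,\chi\circ\rho_v^t)}{W(K_v,\chi\circ\rho_v)}.
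\end{equation}
These signs define a class $W^t_{L/K}$ in $\Cl(\ZZ[G])$ of order at most two (see \S\ref{S: K}).

Our main result is the following. For tame extensions it is Taylor's theorem.

\begin{thm}\label{main}
Let $L/K$ be an almost tame Galois extension of number fields with group $G$. Then every projective hull $\cP$ of $\cO_L$ satisfies
\[ [\cP]=W^t_{L/K}\quad\text{in }\Cl(\ZZ[G]).\]
\end{thm}

We prove a finer identity (\ref{fine}) in $K_0(\ZZ[G],\QQ[G])$. The theorem becomes false if $W^t_{L/K}$ is replaced by $W_{L/K}$ (Proposition \ref{Q8}), and also if the hypothesis on the different is omitted (Remark \ref{needed}).

Every Galois extension becomes almost tame in a suitable cyclotomic tower, by a phenomenon that goes back to Tate \cite{Ta}. This leads to a result about rings of integers themselves that has no ramification hypothesis. Write $B_{p,k}$ for the subfield of degree $p^k$ of the cyclotomic $\ZZ_p$-extension of $\QQ$.

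\begin{thm}\label{tower}
Let $L/K$ be any Galois extension of number fields with group $G$. Let $m>1$ be a squarefree integer such that $L/K$ is tame at all places prime to $m$. Let $K_k$ be the compositum of $K$ and the fields $B_{p,k}$ for $p\mid m$, set $L_k:=LK_k$, and suppose that $L\cap K_k=K$ for all $k$. Then there are an integer $k_0$ and $\ZZ[G]$-lattices $X_p$ such that, for all sufficiently large $k$, one has an isomorphism of $\ZZ[G]$-modules
\[ \cO_{L_k}\cong Y_k\oplus\bigoplus_{p\mid m}X_p^{\oplus (m/p)^{k-k_0}},\]
where $Y_k$ is projective of class $W^t_{L_k/K_k}$. If $G$ has no irreducible symplectic characters, then $Y_k$ is free.
\end{thm}

The condition $L\cap K_k=K$ can always be arranged by passing to a finite layer. The lattice $X_p$ is the kernel of a map from a free module onto an explicit finite $\FF_p[G]$-module. For example, if $|G|$ is odd and $m=p$, then $\cO_{L_k}$ is eventually the direct sum of one fixed lattice and a free module.

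We next turn to $\cA_{L/K}$, and so assume that $|G|$ is odd. If $E/F$ is a wildly ramified completion of $L/K$, then a `self-dual model' of $\cA_{E/F}$ is a free $\cO_F[\Gamma]$-lattice $\cQ$ in $E$ that is self-dual for the trace form and satisfies
\[ \cQ^{\Gamma_1}=\cA_{E^{\Gamma_1}/F}\quad\text{and}\quad v_p(x)\ge -1/4\ \text{ for all }x\in\cQ.\]
A self-dual model of $\cA_{L/K}$ is a lattice that agrees with $\cA_{L/K}$ at the tame places and is induced from such a model at each wild place.

In the next result, $T_{L/K}$ is the modified equivariant Galois-Gauss sum formed from the $\rho_v^t$. The remaining notation is that of \cite{BBH,Ku} and is recalled in \S2.

\begin{thm}\label{selfdual}
Let $L/K$ be an almost tame Galois extension of number fields of odd degree with group $G$. Then self-dual models of $\cA_{L/K}$ exist. Each such model $\cQ$ is a free $\ZZ[G]$-module, and in $K_0(\ZZ[G],\QQ^c[G])$ one has
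\[ [\cQ,\kappa_L,H_L]=\delta_{\ZZ,\QQ^c,G}\bigl(\tau_K^G\cdot(\psi_{2,*}-1)(T_{L/K})\bigr).\]
\end{thm}

These results do not cover all wild ramification. A wild extension $E/F$ has $v_p(\cD_{E/F})\ge 1/e(F/\QQ_p)$, so it can be almost tame only if $F$ is highly ramified. In particular, Theorems \ref{main} and \ref{selfdual} say nothing about wild extensions of $\QQ$, and we do not prove the conjecture of Bley, Burns and Hahn or any of Chinburg's conjectures. Nor do we claim that the constant in Definition \ref{def main}(i) is optimal.

The proofs require no evaluation of a wild Gauss sum. The resolvend of a projective hull differs from a tame resolvend by an element with small denominators, and such elements generate a Galois-stable group whose denominators are still small. We take the norm to $\QQ_p$, where the valuation is discrete, and show that the denominators then disappear from the determinant. This last step is an extension of Taylor's Fixed Point Theorem to non-integral elements, which we prove as Theorem \ref{over}.

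\section{Preliminaries}

\subsection{Notations}
For a field $F$ we fix a separable closure $F^c$ and set $\Omega_F:=\Gal(F^c/F)$. We take $\QQ^c\subset\mathbb{C}$ and fix an embedding $j_\ell:\QQ^c\to\QQ_\ell^c$ for each prime $\ell$. The valuation rings of $\QQ_p^c$ and of the maximal unramified and maximal tame extensions of $\QQ_p$ are written $\cO_p^c$, $\cO_p^{\rm ur}$ and $\cO_p^t$. For $\epsilon\in\QQ$ we write $p^\epsilon$ for any element of $\QQ_p^c$ of valuation $\epsilon$.

Let $\Gamma$ be a finite group and $C$ an algebraically closed field of characteristic zero. An element $x$ of the centre $\zeta(C[\Gamma])$ is determined by its components $x_\chi$ at the irreducible characters $\chi$. The reduced norm of $u\in C[\Gamma]$ is the central element $\Nrd(u)$ whose $\chi$-component is the determinant of $u$ in a representation of character $\chi$. Galois groups act on group rings through the coefficients, and $\Nrd$ commutes with this action. We write $u\mapsto\overline u$ for the $C$-linear anti-involution that inverts the elements of $\Gamma$.

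For $x,x'\in\zeta(\QQ_\ell^c[\Gamma])^\times$ we write
\[ x\sim x'\quad\text{if}\quad x/x'\in\Nrd(\cO_\ell^t[\Gamma]^\times).\]
Taylor's Fixed Point Theorem \cite[Chap. 8]{T84} implies that
\begin{equation}\label{taylor}
x\in\zeta(\QQ_\ell[\Gamma])^\times\text{ and }x\sim1\quad\Longrightarrow\quad x\in\Nrd(\ZZ_\ell[\Gamma]^\times).
\end{equation}

\subsection{Algebraic $K$-theory}\label{S: K}
We use the standard isomorphism (see \cite[\S49]{CR2} and \cite[\S2]{BBH})
\[ K_0(\ZZ[G],\QQ[G])\cong\bigoplus_\ell\zeta(\QQ_\ell[G])^\times/\Nrd(\ZZ_\ell[G]^\times),\]
under which $[\ZZ_\ell[G]\lambda,\id,\ZZ_\ell[G]]$ corresponds to $\Nrd(\lambda)$. Let $\delta_G$ be the diagonal map from $\zeta(\QQ[G])^\times$ to this group.

By the Hasse-Schilling-Maass Norm Theorem, the image of $\delta_G(x)$ in $\Cl(\ZZ[G])$ depends only on the signs of the real numbers $x_\chi$ for irreducible symplectic $\chi$. The classes $W_{L/K}$ and $W^t_{L/K}$ are, by definition, the images obtained when these signs are $W(\chi)$ and $W^t(\chi)$.

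Suppose that $|G|$ is odd. Then $\delta_G$ is the restriction of the boundary map $\delta_{\ZZ,\QQ^c,G}$ from $\zeta(\QQ^c[G])^\times$ to $K_0(\ZZ[G],\QQ^c[G])$. We write $H_L$ for the free abelian group on the embeddings $L\to\QQ^c$, and $\kappa_L:\QQ^c\otimes L\to\QQ^c\otimes H_L$ for the isomorphism that they define.

\subsection{Resolvends}
Let $\rho:\Omega_F\to\Gamma$ be a continuous homomorphism. The associated Galois algebra $F_\rho$ consists of the functions $a:\Gamma\to F^c$ with $\omega(a(s))=a(\rho(\omega)s)$ for $\omega\in\Omega_F$, and $\Gamma$ acts on it by $(ga)(s)=a(sg)$. If $\rho$ is surjective, then $a\mapsto a(1)$ identifies $F_\rho$ with the field cut out by $\rho$. In general $F_\rho$ is induced from that field.

The resolvend $r(a):=\sum_s a(s)s^{-1}$ is $F[\Gamma]$-linear in $a$, and it is invertible exactly when $a$ generates a normal basis. Direct computation gives
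\begin{equation}\label{res}
\omega(r(a))=r(a)\rho(\omega),\qquad r(a)\overline{r(a')}=\sum_{g\in\Gamma}\Tr_{F_\rho/F}(a\cdot ga')\,g .
\end{equation}
If $N$ is normal in $\Gamma$, then the image of $r(a)$ in $F^c[\Gamma/N]$ is the resolvend of $\Tr_N(a)$.

Let $F$ be a finite extension of $F_0=\QQ$ or $\QQ_p$. We fix representatives $\omega_i$ of $\Omega_{F_0}/\Omega_F$ and define the norm resolvent of a normal basis generator $a$ by
\[ \cN(a):=\prod_i\Nrd\bigl(\omega_i(r(a))\bigr).\]
Other representatives change it by an element of $\Nrd(\Gamma)$.

\subsection{Equivariant Galois-Gauss sums}
Let $F$ be a $p$-adic field and $\rho:\Omega_F\to\Gamma$ a continuous homomorphism. We write $\tau(\rho)$ and $y(\rho)$ for the elements of $\zeta(\QQ^c[\Gamma])^\times$ whose $\chi$-components are the Galois-Gauss sum and the unramified characteristic of $\chi\circ\rho$ (see \cite[Chap. I, \S5 and Chap. IV, \S1]{F83}). We set $\tau'(\rho):=\tau(\rho)y(\rho)^{-1}$. The operator $\psi_{2,*}-1$ sends $x$ to the element with components $x_{\psi_2(\chi)}/x_\chi$, where $\psi_2$ is the second Adams operator and components are extended multiplicatively to virtual characters.

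For $L/K$ as in the Introduction, let $S$ be the set of places of $K$ that divide the discriminant of $L$. Regarding $\rho_v$ and $\rho_v^t$ as maps to $G$, we set
\[ \tau_{L/K}:=\prod_{v\in S}\tau(\rho_v),\qquad T_{L/K}:=\prod_{v\in S}\tau'(\rho^t_v).\]
The element $\tau_K^G$ has components $\tau_K^{\chi(1)}$, where $\tau_K$ is the Galois-Gauss sum of the permutation character of $K/\QQ$.

The next two propositions collect the known results that we use. The first holds for arbitrary ramification.

\begin{prop}\label{known1}\
\begin{itemize}
\item[(i)] The element $y(\rho)$ belongs to $\zeta(\QQ[\Gamma])^\times$. If $\chi$ is symplectic, then $y(\rho)_\chi=1$ and $\tau(\rho)_\chi$ is real, with sign $W(F,\chi\circ\rho)$.
\item[(ii)] The element $(\psi_{2,*}-1)(\tau(\rho))/\tau(\rho)$ belongs to $\zeta(\QQ[\Gamma])^\times$. So does $\tau(\rho)/\tau(\rho')$ whenever the maps $F^\times\to\Gamma^{\rm ab}$ attached to $\rho$ and $\rho'$ by class field theory agree on $\ZZ_p^\times$.
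\item[(iii)] If $\beta$ generates a normal basis of $L/K$, then $\tau_{L/K}/\cN(\beta)$ belongs to $\zeta(\QQ[G])^\times$, and its component at a symplectic $\chi$ has sign $W(\chi)$.
\item[(iv)] If also $|G|$ is odd, then $[\cO_K[G]\beta,\kappa_L,H_L]=\delta_{\ZZ,\QQ^c,G}(\tau_K^G\cdot\cN(\beta))$.
\end{itemize}
\end{prop}

For (i) see \cite[Chap. I, \S5 and Th. 29]{F83}. Claim (ii) and the first part of (iii) follow from the Galois action formulas in \cite[Th. 20, 20A and 20B]{F83}, and the sign in (iii) is computed in \cite[Chap. III, \S4]{F83}. Claim (iv) follows from \cite[(16) and (17)]{BB}, since $\tau_K^2$ is the discriminant of $K$.

\begin{prop}\label{known2}
Let $F$ be a $p$-adic field and let $\rho:\Omega_F\to\Gamma$ be tamely ramified.
\begin{itemize}
\item[(i)] The maximal order $\cO_\rho$ of $F_\rho$ is free over $\cO_F[\Gamma]$. Any generator $b$ satisfies $\cN(b)\sim j_p(\tau'(\rho))$, and $j_\ell(\tau'(\rho))\sim1$ for $\ell\ne p$.
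\item[(ii)] If $|\Gamma|$ is odd, then the same holds with $\cO_\rho$ replaced by the square root $\cA_\rho$ of its inverse different and with $\tau'(\rho)$ replaced by $(\psi_{2,*}-1)(\tau'(\rho))$.
\end{itemize}
\end{prop}

By induction from the image one may assume here that $\rho$ is surjective. Claim (i) is then the local form of Taylor's theorem \cite[Th. 30 and 31]{F83}. Claim (ii) is due to Erez \cite{E}. See also \cite[Th. 8.1]{BBH} for $\ell=p$, and \cite{CNT} for the stability of determinants under $\psi_2$ that is used when $\ell\ne p$.

We shall pass from local to global statements by means of the usual argument of the tame theory.

\begin{lemma}\label{global}
Let $\cP$ be a full $\cO_K[G]$-lattice in $L$ with $\cP_v=\cO_{K_v}[G]a_v$ for every finite place $v$, and let $\beta$ generate a normal basis of $L/K$. Suppose that $\theta\in\zeta(\QQ^c[G])^\times$ satisfies
\[ \theta/\tau_{L/K}\in\zeta(\QQ[G])^\times\qquad\text{and}\qquad j_\ell(\theta)\sim\prod_{v\mid\ell}\cN(a_v)\ \text{ for all }\ell.\]
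Then $[\cP,\id,\cO_K[G]\beta]=\delta_G(\theta/\cN(\beta))$.
\end{lemma}

\begin{proof}
Write $a_v=\lambda_v\beta$ with $\lambda_v\in K_v[G]^\times$. The $\ell$-component of the left hand side is represented by $x_\ell:=\prod_{v\mid\ell}{\rm N}_{K_v/\QQ_\ell}(\Nrd(\lambda_v))$. The product over $v\mid\ell$ of the local norm resolvents of $\beta$ equals $j_\ell(\cN(\beta))$ up to $\Nrd(G)$. Hence $x_\ell\sim j_\ell(\theta/\cN(\beta))$. By Proposition \ref{known1}(iii) both sides lie in $\zeta(\QQ_\ell[G])^\times$, so (\ref{taylor}) applies.
\end{proof}

\section{A fixed point theorem for nearly integral elements}

In this section we fix a prime $p$ and a finite group $\Gamma$. We write $I_p$ for the inertia subgroup of $\Omega_{\QQ_p}$ and $\fm$ for the maximal ideal of $\cO_p^c$.

\begin{thm}\label{over}
Let $\epsilon$ be a rational number with $0\le\epsilon<1/d(\Gamma)$, and let $U\in p^{-\epsilon}\cO_p^c[\Gamma]$. If $\Nrd(U)$ is fixed by $I_p$ and all of its components are units, then $\Nrd(U)$ belongs to $\Nrd(\cO_p^{\rm ur}[\Gamma]^\times)$.
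\end{thm}

We start with the case $\epsilon=0$. This is a descent statement for wildly ramified coefficients, of the kind conjectured by Izychev and Venjakob \cite[\S2.1]{IV}. It is not covered by (\ref{taylor}), so we include a proof. As in Taylor's argument, the main tool is the logarithm.

\begin{prop}\label{integral}
If $u\in\cO_p^c[\Gamma]^\times$ and $\Nrd(u)$ is fixed by $I_p$, then $\Nrd(u)\in\Nrd(\cO_p^{\rm ur}[\Gamma]^\times)$.
\end{prop}

\begin{proof}
The rings $\cO_p^c$ and $\cO_p^{\rm ur}$ have the same residue field, so we may assume that $u\in1+\fm[\Gamma]$.

Choose an element $g_c$ in each conjugacy class $c$ of $\Gamma$. Let $\mathrm{AH}(X)=\exp(\sum_{j\ge0}X^{p^j}/p^j)$ be the Artin-Hasse series, which lies in $1+X+X^2\ZZ_p[[X]]$. For tuples $t=(t_c)$ and $s=(s_g)$ in $\fm$ we set, with any fixed order of the factors,
\[ \Psi(t):=\prod_c\mathrm{AH}(t_cg_c),\qquad \Phi(s):=\prod_c\ \prod_{g\in c,\ g\ne g_c}(1+s_gg)(1+s_gg_c)^{-1}.\]
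The coordinates of $\Psi(t)\Phi(s)-1$ are power series over $\ZZ_p$ with linear part $\sum t_cg_c+\sum s_g(g-g_c)$. This linear map is invertible over $\ZZ_p$. By the formal inverse function theorem we can therefore write $u=\Psi(t)\Phi(s)$. Since $1+s_gg$ and $1+s_gg_c$ are conjugate, we have $\Nrd(u)=\Nrd(\Psi(t))$.

It now suffices to prove that $t\mapsto\Nrd(\Psi(t))$ is injective. Indeed, this map commutes with $I_p$, so injectivity forces each $t_c$ to lie in $\cO_p^{\rm ur}$.

Suppose then that $\Nrd(\Psi(t))=\Nrd(\Psi(t'))$. Taking the logarithm of each component gives
\begin{equation}\label{log}
\sum_c\sum_{j\ge0}p^{-j}\bigl(t_c^{p^j}-t_c'^{\,p^j}\bigr)f(g_c^{p^j})=0
\end{equation}
for every irreducible character $f$, and hence for every class function $f$.

Assume that $t_c\ne t'_c$ for some class $c$ of elements of order divisible by $p$. Choose such a class for which the $p$-part of this order is maximal, and let $f$ be its characteristic function. If $g_{c'}^{p^j}\in c$ with $j\ge1$, then the order of $g_{c'}$ has larger $p$-part, and so $t_{c'}=t'_{c'}$. Thus (\ref{log}) reads $t_c-t'_c=0$, which is a contradiction.

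We can therefore cancel all factors except those indexed by the $p$-regular classes. Let $\cO$ be the valuation ring of a finite extension of $\QQ_p$ that contains all $t_c$, all $t'_c$ and the $|\Gamma|$-th roots of unity. Let $\mathfrak{p}$ be its maximal ideal and $\mathfrak{a}$ the ideal generated by the elements $t_c-t'_c$. Expanding the $\chi$-component of the remaining product as a power series over $\cO$, we find that
\[ \sum_{c\ p\text{-regular}}(t_c-t'_c)\chi(g_c)\in\mathfrak{p}\mathfrak{a}\quad\text{for every irreducible }\chi.\]
For each $p$-regular class $c$, there is an $\cO$-linear combination of characters that is a unit at $g_c$ and vanishes on all other $p$-regular classes \cite[\S10.3, Lem. 8]{S1}. Hence $\mathfrak{a}\subseteq\mathfrak{p}\mathfrak{a}$, and so $\mathfrak{a}=0$.
\end{proof}

The passage to $\epsilon>0$ uses the discreteness of the valuation on $\cO_p^{\rm ur}$.

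\begin{lemma}\label{gap}
Let $X\subsetneq\mathbb{A}^h$ be a geometrically integral closed subvariety of degree at most $d$, defined over the fraction field of $\cO_p^{\rm ur}$. If $X$ has a point with coordinates in $p^{-\epsilon}\cO_p^c$ for some $0\le \epsilon<1/d$, then it has a point with coordinates in $\cO_p^c$.
\end{lemma}

\begin{proof}
Set $r:=\dim X$. Let $\mathcal{X}$ be the closure of $X$ in $\mathbb{P}^h$ over $\cO_p^{\rm ur}$, with $x_0=0$ as the hyperplane at infinity. It is flat, its special fibre $Z$ has dimension $r$, and every closed point of $Z$ lifts to $\mathcal{X}(\cO_p^c)$ \cite[Cor. 10.1.38]{Liu}. So it is enough to exclude the possibility that $Z$ lies, as a set, in the hyperplane at infinity.

Suppose that it does. The residue field is infinite, so there are linear forms $l_0,\dots,l_r$ in $x_1,\dots,x_h$ over $\cO_p^{\rm ur}$ with no common zero on $Z$. Since $\mathcal{X}$ is proper, they have no common zero on $\mathcal{X}$. Hence $(x_0:l_0:\dots:l_r)$ is a finite morphism $\mathcal{X}\to\mathbb{P}^{r+1}$.

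Its image is a hypersurface $f=0$, where $f$ is a primitive form over $\cO_p^{\rm ur}$ of some degree $e\le d$. The special fibre of this hypersurface is the image of $Z$, and so lies in $x_0=0$. It follows that
\[ f=c\,x_0^e+p\,f_1,\]
with $c$ a unit and $f_1$ an integral form of degree $e$. We evaluate this at the image of the given point, with $x_0=1$. The first term is a unit and the second has valuation at least $1-e\epsilon>0$. This contradicts $f=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{over}]
In the affine space with basis $\Gamma$, let $X$ be the fibre of $\Nrd$ that contains $U$. It is defined over the fraction field of $\cO_p^{\rm ur}$. Over $\QQ_p^c$ it is the product of the varieties of $\chi(1)\times\chi(1)$ matrices with determinant $\Nrd(U)_\chi\neq0$. It is therefore geometrically integral and of degree at most $d(\Gamma)$.

By Lemma \ref{gap} there is an element $u$ of $\cO_p^c[\Gamma]$ with $\Nrd(u)=\Nrd(U)$. The determinant of $u$ in the regular representation is a unit, so $u$ is a unit, and Proposition \ref{integral} applies.
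\end{proof}

\section{Results for almost tame extensions}

\subsection{Projective hulls and tame shadows}

\begin{lemma}\label{exist}
Let $E/F$ be any Galois extension of non-Archimedean local fields, of either characteristic. Then projective hulls and tame shadows exist.
\end{lemma}

\begin{proof}
Set $N:=\Gamma_1$. Since $E^N/F$ is tame, the module $\cD_{E^N/F}^{-1}=\Tr_N(\cD_{E/F}^{-1})$ has a free generator $b_0$ over $\cO_F[\Gamma/N]$. The map $F[\Gamma]^\times\to F[\Gamma/N]^\times$ is surjective, so the normal basis generators of $E/F$ form a non-empty Zariski open subset of the affine space $\Tr_N^{-1}(b_0)$. The points of this space that lie in $\cD_{E/F}^{-1}$ are Zariski dense, so one of them, say $a^*$, generates a normal basis.

The trace dual of $\cO_F[\Gamma]a^*$ is free and contains $\cO_E$. Its intersection with $E^N$ is the dual of $\Tr_N(\cO_F[\Gamma]a^*)=\cD^{-1}_{E^N/F}$, which is $\cO_{E^N}$. It is therefore a projective hull.

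Next, let $C$ be a complement to $N$ in the inertia subgroup. All complements are conjugate under $N$, so the normaliser of $C$ surjects onto $\Gamma/N$. The tame quotient of $\Omega_F$ is the profinite group with generators $\sigma,\iota$ and relation $\sigma\iota\sigma^{-1}=\iota^q$, where $q$ is the order of the residue field. Lift the image of $\iota$ in $\Gamma/N$ to $C$, and lift the image of $\sigma$ to the normaliser of $C$. The relation is preserved because $C$ injects into $\Gamma/N$, and so the lifts define a tame shadow.
\end{proof}

\subsection{The local comparison}\label{S: local}
We now fix a wildly ramified, almost tame extension $E/F$ of $p$-adic fields, together with $\rho$ and $\rho^t$. We set
\[ N:=\Gamma_1,\qquad n:=|N|,\qquad \eta:=v_p(\cD_{E/F}),\qquad R:=\cO_p^c[\Gamma].\]
The $N$-invariants of $F_\rho=E$ and of $F_{\rho^t}$ are both equal to $E^N$.

Let $J$ be the kernel of $R\to\cO_p^c[\Gamma/N]$. The augmentation ideal of $\FF_p[N]$ is nilpotent of dimension $n-1$, so $J^n\subseteq pR\cap J=pJ$. Since $(n-1)\eta<1$, the module
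\[ \fb:=\sum_{k=1}^{n-1}p^{-k\eta}J^k\]
is closed under multiplication and satisfies $\fb^n\subseteq p^{1-(n-1)\eta}\fb$. Hence $\fU:=1+\fb$ is a group. It is normalised by $R^\times$, it is stable under $\Omega_{\QQ_p}$ and under $u\mapsto\overline u$, and
\begin{equation}\label{small}
1+p^{-\eta}J\subseteq\fU\subseteq p^{-\epsilon}R,\qquad\text{where }\ \epsilon:=(n-1)\eta<\frac{1}{n\,d(\Gamma)} .
\end{equation}
As $\fU$ is a bounded group, the reduced norm of each of its elements has unit components.

\begin{prop}\label{key}
Let $a\in E$ and $b\in F_{\rho^t}$ be normal basis generators with $r(a)r(b)^{-1}\in\fU$. Then
\[ \cN(a)\sim\cN(b)\qquad\text{and}\qquad\tau(\rho)/\tau(\rho^t)\in\zeta(\QQ[\Gamma])^\times.\]
\end{prop}

\begin{proof}
Set $u:=r(a)r(b)^{-1}$ and $U:=\prod_i\omega_i(u)$, in any order. Then $U$ belongs to $\fU$ and $\Nrd(U)=\cN(a)/\cN(b)$.

Let $\gamma:\Omega_F\to\Gamma^{\rm ab}$ be the homomorphism that sends $\omega$ to the image of $\rho(\omega)\rho^t(\omega)^{-1}$. It takes values in the image of $N$. By (\ref{res}) we have $\omega(\Nrd(u))=\Nrd(u)\Nrd(\gamma(\omega))$ for $\omega\in\Omega_F$. Writing $\Ver$ for the transfer from $\Omega_{\QQ_p}$ to $\Omega_F^{\rm ab}$, we deduce that
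\begin{equation}\label{action}
\omega(\Nrd(U))=\Nrd(U)\cdot\Nrd(\gamma(\Ver(\omega)))\quad\text{for all }\omega\in\Omega_{\QQ_p}.
\end{equation}

We claim that $\gamma\circ\Ver$ is unramified. Let $V$ be the image of $U$ in $\QQ_p^c[\Gamma^{\rm ab}]$, so that $\omega(V)=V\cdot\gamma(\Ver(\omega))$. The coefficients of $V$ and $V^{-1}$ then lie in an extension of $\QQ_p$ of degree at most $n$. By (\ref{small}) their valuations exceed $-1/n$, so they are integral. For $\omega\in I_p$ it follows that $\gamma(\Ver(\omega))=V^{-1}\omega(V)$ is congruent to $1$ modulo $\fm[\Gamma^{\rm ab}]$. Being an element of $\Gamma^{\rm ab}$, it must equal $1$. This proves the claim.

By (\ref{action}), the element $\Nrd(U)$ is now fixed by $I_p$. In view of (\ref{small}), Theorem \ref{over} gives $\cN(a)\sim\cN(b)$.

Finally, under class field theory $\Ver$ corresponds to the inclusion $\QQ_p^\times\subseteq F^\times$. The claim thus says that the maps $F^\times\to\Gamma^{\rm ab}$ attached to $\rho$ and $\rho^t$ agree on $\ZZ_p^\times$. The second assertion follows from Proposition \ref{known1}(ii).
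\end{proof}

\begin{lemma}\label{hull}
If $\cP=\cO_F[\Gamma]a$ is a projective hull of $\cO_E$, then $\cO_{\rho^t}$ has a generator $b$ with $r(a)r(b)^{-1}\in\fU$.
\end{lemma}

\begin{proof}
Let $b$ be any generator of $\cO_{\rho^t}$. Both $\Tr_N(a)$ and $\Tr_N(b)$ generate $\cO_{E^N}$ over $\cO_F[\Gamma/N]$. Since $\cO_F[\Gamma]^\times\to\cO_F[\Gamma/N]^\times$ is surjective, we may assume that they are equal. Then $r(b)r(a)^{-1}$ maps to $1$ in $\QQ_p^c[\Gamma/N]$.

Let $a^*$ generate the normal basis dual to that of $a$. It lies in the dual of $\cP$, and hence in $\cD_{E/F}^{-1}$. By (\ref{res}) we have $r(a)^{-1}=\overline{r(a^*)}\in p^{-\eta}R$. As $r(b)\in R$, we conclude that $r(b)r(a)^{-1}$ lies in $1+p^{-\eta}J\subseteq\fU$. Its inverse therefore lies in $\fU$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
For each finite place $v$, choose a generator $a_v\in L_w$ of the hull from which $\cP_v$ is induced. We have
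\[ \cN(a_v)\sim j_\ell(\tau'(\rho_v^t))\ \text{ if }v\mid\ell,\qquad j_\ell(\tau'(\rho_v^t))\sim1\ \text{ if }v\nmid\ell.\]
For tame $v$ this is Proposition \ref{known2}(i). For wild $v$ it follows from that result together with Lemma \ref{hull} and Proposition \ref{key}. If $v\notin S$, then $r(a_v)$ is a unit of $\cO_\ell^{\rm ur}[G]$, and so $\cN(a_v)\sim1$. Hence $j_\ell(T_{L/K})\sim\prod_{v\mid\ell}\cN(a_v)$ for every $\ell$.

In addition, Propositions \ref{key} and \ref{known1}(i) show that $T_{L/K}/\tau_{L/K}$ belongs to $\zeta(\QQ[G])^\times$. By Lemma \ref{global}, for any normal basis generator $\beta$ of $L/K$ we therefore have
\begin{equation}\label{fine}
[\cP,\id,\cO_K[G]\beta]=\delta_G\bigl(T_{L/K}/\cN(\beta)\bigr)\quad\text{in }K_0(\ZZ[G],\QQ[G]).
\end{equation}

The module $\cO_K[G]\beta$ is free over $\ZZ[G]$, so the left hand side maps to $[\cP]$ in $\Cl(\ZZ[G])$. By Proposition \ref{known1}(i) and (iii), the component of $T_{L/K}/\cN(\beta)$ at a symplectic $\chi$ has the sign (\ref{Wt}). The right hand side thus maps to $W^t_{L/K}$, as required. \qed

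\begin{remark}\label{needed}
Some bound on the different is necessary. Let $p\ge5$, $K=\QQ$ and $L=B_{p,2}$. By Leopoldt's theorem, $\cO_L$ is a module over the maximal order $\mathcal{M}$ of $\QQ[G]$. Multiplying the $p$-adic completion of a projective hull by any element of $\mathcal{M}_p^\times$ therefore gives another projective hull. The resulting classes fill a coset of the kernel group $D(\ZZ[G])$, which is non-trivial \cite{KM}.
\end{remark}

\begin{prop}\label{Q8}
There is an almost tame extension $L/K$, with $G$ quaternion of order $8$, for which $W^t_{L/K}\ne W_{L/K}$.
\end{prop}

\begin{proof}
Let $\chi$ be the irreducible symplectic character of $G$. The group $G$ acts on the elliptic curve $y^2+y=x^3$ over $\FF_4$ and fixes the origin. Completing there gives a totally ramified $G$-extension of $\FF_4((t))$ whose lower ramification groups have orders $8,8,2,2,1,\dots$. Its different has exponent $16$, and the Artin conductor of $\chi$ has exponent $5$.

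Let $F$ be a $2$-adic field with residue field $\FF_4$ and absolute ramification index $e\ge512$. By \cite{De} there is a surjection $\rho:\Omega_F\to G$ with the same ramification groups. The different has valuation $2/e$, so the extension is almost tame.

Multiplying $\rho$ by the unramified quadratic character, with values in the centre of $G$, preserves the ramification groups. It changes the sign of $W(F,\chi\circ\rho)$, because the conductor exponent is odd. So we may assume that this root number is $-1$. The trivial homomorphism is a tame shadow of $\rho$ and has root number $1$.

Let $K$ be a number field with a single $2$-adic place and completion $F$ at that place. Since $G$ has a generic polynomial over $\QQ$ \cite{JLY}, there is a $G$-extension $L/K$ that realises $\rho$ at this place \cite[\S5]{Sa}. Then $W^t(\chi)=-W(\chi)$. The sign $-1$ at $\chi$ defines the non-trivial element of $\Cl(\ZZ[G])$ \cite[Chap. I, \S1]{F83}, and so the two classes differ.
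\end{proof}

\section{The square root of the inverse different}

We keep the notation of \S\ref{S: local} and assume that $|\Gamma|$, and hence $p$, is odd. The next proof uses the familiar device of making a normal basis self-dual by extracting a square root in the group algebra (compare \cite{P}).

\begin{lemma}\label{model}
There are a self-dual model $\cO_F[\Gamma]a'$ of $\cA_{E/F}$ and a generator $b$ of $\cA_{\rho^t}$ with $r(a')r(b)^{-1}\in\fU$.
\end{lemma}

\begin{proof}
Let $b$ be any generator of $\cA_{\rho^t}$ and set $\eta_0:=v_p(\cD_{E^N/F})$. The inertia subgroup of $\rho^t$ meets $N$ trivially, so $F_{\rho^t}$ is unramified over $E^N$. Hence $\Tr_N(b)$ generates $\cA_{E^N/F}$ and $r(b)\in p^{-\eta_0/2}R$. Since $\cA_{\rho^t}$ is self-dual, the element $h_0:=r(b)\overline{r(b)}$ is a unit of $\cO_F[\Gamma]$. So $r(b)^{-1}$ also lies in $p^{-\eta_0/2}R$.

Choose $\alpha\in\cD^{-1}_{E/E^N}$ with $\Tr_N(\alpha)=1$, and set $a:=\alpha\Tr_N(b)$. Then $\Tr_N(a)=\Tr_N(b)$ and $v_p(a)\ge-\eta+\eta_0/2$. Therefore $u:=r(a)r(b)^{-1}$ lies in $1+p^{-\eta}J\subseteq\fU$.

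The element $h:=r(a)\overline{r(a)}=uh_0\overline u$ belongs to $F[\Gamma]^\times$, and $z:=h_0h^{-1}$ belongs to $\fU\cap F[\Gamma]$. As $p$ is odd, the binomial series defines a square root $\lambda$ of $z$ in $\fU\cap F[\Gamma]$. Both $h$ and $h_0$ are fixed by the anti-involution, so $zh=h\overline z$. It follows that $\lambda h=h\overline\lambda$, and hence that
\[ r(\lambda a)\overline{r(\lambda a)}=\lambda h\overline\lambda=\lambda^2h=h_0.\]

Thus $a':=\lambda a$ generates a self-dual lattice, and $r(a')r(b)^{-1}=\lambda u$ lies in $\fU$. In particular $\Tr_N(a')=\Tr_N(b)$, so the $N$-invariants of this lattice are $\cA_{E^N/F}$. Finally, (\ref{small}) gives $v_p(a')\ge-(n-1)\eta-\eta_0/2\ge-n\eta\ge-1/4$.
\end{proof}

\begin{lemma}\label{unique}
If $\cQ$ and $\cQ'$ are self-dual models of $\cA_{E/F}$, then $[\cQ,\id,\cQ']=0$ in $K_0(\ZZ_p[\Gamma],\QQ_p[\Gamma])$.
\end{lemma}

\begin{proof}
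Choose $\varpi\in\cO_F$ of largest valuation subject to $v_p(\varpi)\le1/2$. Every element of $\Tr_{E/F}(\cQ\cQ')$ has valuation at least $-1/2$, and so lies in $\varpi^{-1}\cO_F$. By self-duality, $\varpi\cQ\subseteq\cQ'$ and $\varpi\cQ'\subseteq\cQ$.

The modules $A:=\cQ'/\varpi\cQ$ and $B:=\cQ/\varpi\cQ$ are cohomologically trivial. They are killed by $\varpi^2$, and hence by $p$. They are therefore projective, and so injective, over $\FF_p[\Gamma]$.

Since $H^1(N,\cQ)=0$, both $A^N$ and $B^N$ equal $\cA_{E^N/F}/\varpi\cA_{E^N/F}$. The normal $p$-subgroup $N$ acts trivially on every simple $\FF_p[\Gamma]$-module, so $A$ and $B$ have isomorphic socles. Thus $A\cong B$ and $[\cQ,\id,\cQ']=[A]-[B]=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{selfdual}]
Lemma \ref{model} gives existence. By Lemma \ref{unique}, it is enough to prove the identity for a model $\cQ$ that is built from the lattices in Lemma \ref{model}.

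Set $\theta:=(\psi_{2,*}-1)(T_{L/K})$. By Propositions \ref{known1} and \ref{key}, the quotient $\theta/\tau_{L/K}$ lies in $\zeta(\QQ[G])^\times$. The second hypothesis of Lemma \ref{global} is checked as in the proof of Theorem \ref{main}, with Proposition \ref{known2}(ii) and Lemma \ref{model} in place of Proposition \ref{known2}(i) and Lemma \ref{hull}. Hence
\[ [\cQ,\id,\cO_K[G]\beta]=\delta_G(\theta/\cN(\beta)).\]
Adding the equality in Proposition \ref{known1}(iv) gives the stated identity.

Its image in $\Cl(\ZZ[G])$ shows that every self-dual model is stably free. Since $|G|$ is odd, Jacobinski's Cancellation Theorem \cite[\S51]{CR2} then shows that it is free.
\end{proof}

\section{Rings of integers in cyclotomic towers}

In this section we prove Theorem \ref{tower} by combining Theorem \ref{main} with the field of norms of Fontaine and Wintenberger.

Finite places are finitely decomposed in the tower, so we can choose $k_0$ such that the following hold for all $k\ge k_0$.
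\begin{itemize}
\item[(a)] One has $[L_k:L_{k_0}]=m^{k-k_0}$.
\item[(b)] Each place of $L_{k_0}$ dividing $m$ has a unique extension to $L_k$.
\item[(c)] For $p\mid m$, each $p$-adic place is totally ramified in $L_{k_0}B_{p,k}/L_{k_0}$.
\end{itemize}

Fix $p\mid m$ and a $p$-adic place $v$ of $K_{k_0}$. Let $E/F$ be a completion of $L_{k_0}/K_{k_0}$ above $v$, with group $\Gamma$. Set $E_k:=EB_{p,k}$ and $F_k:=FB_{p,k}$, so that $\Gal(E_k/F_k)=\Gamma$.

\begin{lemma}\label{norms}
There is a finite $\FF_p[\Gamma]$-module $M_v$ such that, for all large $k$, the extension $E_k/F_k$ is almost tame and $\cO_{E_k}$ has a projective hull $\cP_k$ with $\cP_k/\cO_{E_k}\cong M_v$.
\end{lemma}

\begin{proof}
By \cite[\S\S2.2, 2.3 and 3.1]{Wi}, the fields of norms of the two towers form a Galois extension $\mathbf{E}/\mathbf{F}$ of local fields of characteristic $p$ with group $\Gamma$. Moreover, let $t=(\pi_k)_k$ be a uniformiser of $\mathbf{F}$ and let $r\ge1$. Then for all large $k$ the projection induces a $\Gamma$-equivariant ring isomorphism
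\begin{equation}\label{close}
\cO_{\mathbf{E}}/t^{r+1}\cO_{\mathbf{E}}\cong\cO_{E_k}/\pi_k^{r+1}\cO_{E_k},
\end{equation}
compatible with the analogous isomorphism for $\mathbf{F}$ and $F_k$.

Taking $r$ large, we see that $E_k/F_k$ and $\mathbf{E}/\mathbf{F}$ have the same lower ramification groups for all large $k$. The exponent of $\cD_{E_k/F_k}$ is then constant, while the absolute ramification index of $E_k$ tends to infinity. So $E_k/F_k$ is eventually almost tame.

By Lemma \ref{exist} there is a projective hull $\mathbf{P}$ of $\cO_{\mathbf{E}}$. Set $M_v:=\mathbf{P}/\cO_{\mathbf{E}}$. Fix $r$ such that $\Lambda:=t^r\mathbf{P}$ is contained in $\cO_{\mathbf{E}}$, and note that $\Lambda$ contains $t^r\cO_{\mathbf{E}}$. Let $\Lambda_k$ be the lattice between $\pi_k^r\cO_{E_k}$ and $\cO_{E_k}$ that corresponds to $\Lambda$ under (\ref{close}).

Then $\Lambda_k/\pi_k\Lambda_k\cong\Lambda/t\Lambda$, and so $\Lambda_k$ is free over $\cO_{F_k}[\Gamma]$ by Nakayama's Lemma. Also $\Tr_{\Gamma_1}(\Lambda)\subseteq t^r\cO_{\mathbf{E}}$, and therefore
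\[ \Lambda_k^{\Gamma_1}=\Tr_{\Gamma_1}(\Lambda_k)\subseteq\pi_k^r\cO_{E_k}.\]
It follows that $\cP_k:=\pi_k^{-r}\Lambda_k$ is a projective hull of $\cO_{E_k}$, with $\cP_k/\cO_{E_k}\cong\Lambda/t^r\cO_{\mathbf{E}}\cong M_v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tower}]
By (a) and (b), the completion $F'_k$ of $K_k$ above $v$ is unramified of degree $(m/p)^{k-k_0}$ over $F_k$, and the corresponding completion of $L_k$ is $E_k\otimes_{F_k}F_k'$. This base change preserves the Galois group, the ramification groups and the valuation of the different. It also carries projective hulls to projective hulls.

Hence, for large $k$, the extension $L_k/K_k$ is almost tame and there is an exact sequence of $\ZZ[G]$-modules
\[ 0\to\cO_{L_k}\to\cP\to\bigoplus_{p\mid m}M_p^{\oplus(m/p)^{k-k_0}}\to0 .\]
Here $\cP$ is a projective hull of $\cO_{L_k}$, and $M_p$ is the direct sum over the $p$-adic places $v$ of $K_{k_0}$ of the $G$-modules induced from the $M_v$. Theorem \ref{main} gives $[\cP]=W^t_{L_k/K_k}$.

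Choose, independently of $k$, exact sequences $0\to X_p\to\ZZ[G]^{s_p}\to M_p\to0$, and set $s:=\sum_{p\mid m}s_p(m/p)^{k-k_0}$. Schanuel's Lemma gives
\[ \cO_{L_k}\oplus\ZZ[G]^s\cong\cP\oplus\bigoplus_{p\mid m}X_p^{\oplus(m/p)^{k-k_0}}.\]

The rank of $\cP$ over $\ZZ[G]$ is $[K_{k_0}:\QQ]\,m^{k-k_0}$, which is at least $s+2$ for large $k$. By Swan's theorem we can then write $\cP\cong Y_k\oplus\ZZ[G]^s$, with $Y_k$ projective of rank at least two and of class $W^t_{L_k/K_k}$.

Bass's Cancellation Theorem \cite[Chap. IV, \S3]{Bass} allows a finitely generated projective $\ZZ[G]$-module to be cancelled whenever one of the remaining modules has a projective summand of rank at least two. Cancelling $\ZZ[G]^s$ gives the stated isomorphism. The same theorem shows that $Y_k$ is free whenever $W^t_{L_k/K_k}=0$, and in particular when $G$ has no irreducible symplectic characters.
\end{proof}

\end{document}
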